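\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1.}\ }

\begin{document}
\title[The concave end of a complex cobordism]{On the CR structure at the concave end of a complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two closed contact $3$-manifolds are complex cobordant, by a theorem of Kasuya and Zuddas. We fix the CR structure at the concave end, and prove the following:
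(1) a CR structure close to the round $3$-sphere is non-embeddable if and only if it is complex cobordant to an overtwisted contact manifold, and in that case it is complex cobordant to every closed contact $3$-manifold;
(2) the same dichotomy holds whenever the CR manifold bounds a concave neighborhood of a rational curve of square one, up to Stein cobordism;
(3) every closed contact $3$-manifold carries a non-empty open set of CR structures that are complex cobordant to all contact $3$-manifolds.
We also show that the CR structure at the convex end cannot be prescribed.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed connected strongly pseudoconvex CR $3$-manifold. The basic problem about $M$ is to decide whether it is \emph{fillable}, that is, CR isomorphic to the strongly pseudoconvex boundary of a compact complex surface. This amounts to being CR embeddable in some $\C^n$. The contact structure of a fillable $M$ is Stein fillable \cite{BO}, hence tight. However, this obstruction misses the classical examples. The spheres of Rossi \cite{Ro} and the generic small deformations of the round sphere \cite{BE} are not fillable, although their contact structure is the standard one. Near the round sphere, fillability has been characterized by analytic means \cite{BE,Le,Bl,CCY}.

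The concave side behaves very differently. Kasuya and Zuddas \cite{KZ} proved that every closed contact $3$-manifold is the strongly pseudoconcave boundary of a compact complex surface, and that any two of them are joined by a complex cobordism. The CR structures at the ends are those produced by their handle construction, and they point out that cobordism at the CR level is a finer relation. We ask which CR structures at the concave end have this flexibility. For a class containing all the examples above, the answer is: exactly the non-fillable ones. In this class, non-fillability plays for complex cobordisms the role that overtwistedness plays for Stein cobordisms, and contact topology does detect it.

Throughout, CR and contact $3$-manifolds are closed, connected and cooriented. The former are strongly pseudoconvex and the latter are positive. The complex structure of a surface with boundary is an integrable almost complex structure which is smooth up to the boundary. Spaces of CR structures have the $C^\infty$ topology.

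\begin{definition}
A \emph{concave filling} of a CR $3$-manifold $M$ is a compact connected complex surface whose boundary is strongly pseudoconcave and CR isomorphic to $M$. We say that $M$ is \emph{complex cobordant} to a contact manifold $(N,\eta)$ if there is a compact connected complex surface with two boundary components, one strongly pseudoconcave and CR isomorphic to $M$, the other strongly pseudoconvex and contactomorphic to $(N,\eta)$.
\end{definition}

\begin{definition}
A \emph{line} in a complex surface is a smooth rational curve of self-intersection $1$ in its interior. It is \emph{standard} if its germ of neighborhood is that of a line in $\CP^2$. A concave filling $X$ is \emph{rational} if it contains a line $L$ and carries a proper strictly plurisubharmonic function $\psi\colon X-L\to[0,\infty)$ having $\partial X$ as its regular zero set.
\end{definition}

\begin{remark}\label{easy}
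If $M$ is fillable and complex cobordant to $(N,\eta)$, we can glue the filling to the cobordism (Lemma \ref{collar}). Then $(N,\eta)$ is holomorphically fillable, so it is Stein fillable by \cite{BO}. In particular, it is tight.
\end{remark}

Our main result says that this is the only restriction.

\begin{theorem}\label{main}
Let $M$ be a CR $3$-manifold with a rational filling. The following are equivalent:
\begin{enumerate}
\item $M$ is not fillable;
\item $M$ is complex cobordant to some overtwisted contact $3$-manifold;
\item $M$ is complex cobordant to every contact $3$-manifold.
\end{enumerate}
The hypothesis holds for all Rossi spheres. It also holds for all CR structures sufficiently close to the boundary of a given bounded strongly pseudoconvex domain in $\C^2$ with polynomially convex closure, for instance to the round sphere.
\end{theorem}

The two theorems of \cite{KZ} then hold for open sets of CR structures, with one concave end serving for all convex ends.

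\begin{theorem}\label{open}
Every contact $3$-manifold carries a non-empty open set of CR structures, each of which has a concave filling and is complex cobordant to every contact $3$-manifold.
\end{theorem}

At the convex end, Theorem \ref{main} prescribes only the contact structure. This cannot be improved.

\begin{theorem}\label{rigid}
Let $N$ be a CR $3$-manifold whose CR Paneitz operator is not nonnegative, for example a Rossi sphere. Then the round CR structure on $S^3$ has a neighborhood, no element of which is the concave end of a complex cobordism with convex end CR isomorphic to $N$.
\end{theorem}

The proof of Theorem \ref{main} has three steps. If $M$ is not fillable, the line in its rational filling is not standard. A birational transformation turns the line into two rational curves, each belonging to a ruling, and the holonomy of one ruling along the other fails to be projective. We cut the filling along a circle of fibers and glue in a ruled surface of genus one. This turns the failure into an elliptic curve with trivial normal bundle and finite Ueda type $m\geq2$ (Proposition \ref{elliptic}).

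Near this curve the surface is asymptotic to an $m$-fold cover of the end of $(\C^*)^2$. However small the original defect was, it has now become an integer. We attach a holomorphic round handle to the convex boundary of the complement of a neighborhood of the curve, and the new boundary is overtwisted (Theorem \ref{round}). Finally, Legendrian surgeries lead to any contact $3$-manifold.

We do not prove the dichotomy for arbitrary CR $3$-manifolds, nor do we decide whether every CR $3$-manifold has a concave filling.

Section \ref{prelim} collects the results we use and describes the round handle. Section \ref{handle} contains the handle attachment. In Section \ref{proofs} we construct the elliptic curve and prove the three theorems.

\section{Preliminaries}\label{prelim}

\head{Gluing along a CR manifold}
We recall the following well-known fact.

\begin{lemma}\label{collar}
Let the CR $3$-manifold $M$ be a boundary component of a complex surface $(W,J)$, and let $T$ be a vector field on $M$ transverse to the contact planes. Then $M$ has a collar, with normal coordinate $r$, in which $J\partial_r=T$ to infinite order along $M$. In such a collar, the Taylor coefficients of $J$ in $r$ are universal differential expressions in $T$ and the CR structure.
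\end{lemma}

\begin{proof}
The equation $\partial_r\Phi=-J\,d\Phi(T)$ determines recursively the Taylor series of a collar map $\Phi$, and Borel's lemma realizes it. Integrability gives $\mathcal L_{J\partial_r}J=J\mathcal L_{\partial_r}J$. Hence $\mathcal L_{\partial_r}J=-J\mathcal L_TJ$ to infinite order. This determines the series of $J$ from its value at $r=0$.
\end{proof}

For fixed $T$, the collars of a convex and of a concave boundary lie on opposite sides of $r=0$. So a convex and a concave boundary which are CR isomorphic can be glued, and the resulting complex structure is smooth and integrable.

\head{Fillings and cobordisms}
We write $\Omega^1$ and $K$ for the holomorphic cotangent and canonical bundles.

\begin{theorem}[Kiremidjian \cite{Ki}; see also \cite{Le}]\label{Ki}
Let $W$ be a compact connected domain with smooth strongly pseudoconcave boundary in a complex surface. Suppose that $H^0(W,\Omega^1\otimes K)=0$. Given $k$ and $\epsilon>0$, every CR structure sufficiently close to that of $\partial W$ is induced by a complex structure on $W$ which is $\epsilon$-close in $C^k$ to the given one.
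\end{theorem}

The hypothesis is Serre dual to the vanishing of $H^2_c(\operatorname{Int}W,TW)$. It holds if the interior of $W$ contains a smooth rational curve of non-negative self-intersection. Indeed, the deformations of this curve fill an open set, and $\Omega^1\otimes K$ is negative on them.

\begin{theorem}[Epstein--Henkin \cite{EpH}]\label{EpH}
Suppose that a complex cobordism carries a strictly plurisubharmonic function having its two ends as regular level sets. If the convex end is fillable, so is the concave end.
\end{theorem}

De Oliveira \cite{DO} showed that this fails without the function, by constructing a cobordism from a non-fillable to a fillable CR manifold. Theorem \ref{main} gives such cobordisms for every non-fillable structure in its class.

The next statement combines the handle attachment of \cite{KZ}, which takes place in an arbitrarily thin collar, with the surgery theorem of Ding and Geiges \cite{DG}.

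\begin{theorem}[Kasuya--Zuddas \cite{KZ}]\label{KZ}
Let $W$ be a compact domain in a complex surface whose strongly pseudoconcave boundary is the standard contact $3$-sphere, and let $S\subset\operatorname{Int}W$ be compact. Then every contact $3$-manifold is the strongly pseudoconcave boundary of a compact connected domain in a complex surface, whose interior contains a copy of a neighborhood of $S$.
\end{theorem}

\head{Contact surgery}
Etnyre and Honda \cite{EtH} proved that any contact $3$-manifold is obtained from any overtwisted one by a sequence of Legendrian surgeries. By Eliashberg \cite{El} (see also \cite{CE}), a Legendrian surgery on a strongly pseudoconvex boundary component of a complex surface is realized by attaching a complex $2$-handle. This construction does not alter the other boundary components. We conclude:

\begin{proposition}\label{all}
A CR $3$-manifold which is complex cobordant to an overtwisted contact manifold is complex cobordant to every contact $3$-manifold.
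\end{proposition}

\head{Lines and crosses}
A \emph{cross} is a union $H\cup V$ of two smooth rational curves of self-intersection $0$, which meet transversally at a single point. It is \emph{standard} if its germ of neighborhood is that of two intersecting fibers in $\CP^1\times\CP^1$.

Blow up two points of a line and contract its strict transform. The two exceptional curves become a cross. The operation is reversible, and the cross is standard if and only if the line is. This way of studying lines goes back to Mishustin \cite{Mi}; see also \cite{FL}.

Each of $H$ and $V$ has a neighborhood which is the product of $\CP^1$ and a disk \cite{Sa}. We call the fibers near $H$ \emph{horizontal} and those near $V$ \emph{vertical}. Let $w$ be the projection to the disk near $H$, with $H=\{w=0\}$. Let $(x,y)$ be product coordinates near $V$, with $y\in\CP^1$, $V=\{x=0\}$ and $H=\{y=0\}$. Near $H\cap V$ we have $w=c_1(x)y+c_2(x)y^2+\cdots$ with $c_1\neq0$. Replacing $y$ by $c_1y/(1-c_2y/c_1)$, we arrange that
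\begin{equation}\label{hol}
y=w+\sum_{j\geq3}a_j(x)\,w^j .
\end{equation}

\begin{lemma}\label{cross}
The following conditions are equivalent:
\begin{enumerate}
\item all the functions $a_j$ are constant;
\item the cross-ratio of the points cut on a vertical fiber by four horizontal fibers does not depend on the vertical fiber.
\end{enumerate}
The cross is standard if and only if they hold both for $(H,V)$ and for $(V,H)$.
\end{lemma}

\begin{proof}
The horizontal fibers induce a local map from $V$ to the vertical fiber over $x$, namely $y(0,w)\mapsto y(x,w)$. By \eqref{hol} it agrees with the identity to second order. So it is a M\"obius map if and only if it is the identity. This proves the equivalence. A standard cross clearly satisfies (2) in both directions.

Conversely, if (1) holds, then $y$ is a function of $w$ near $H\cap V$. Hence it extends to a holomorphic map to $\CP^1$ on a neighborhood of $H\cup V$. This map is a local coordinate on the base near $H$, and has degree one on the vertical fibers. Exchanging $H$ and $V$ gives a second such map. Together they define a local biholomorphism to $\CP^1\times\CP^1$ which is injective on $H\cup V$, and therefore near it.
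\end{proof}

\begin{example}\label{Rossi}
In the affine quadric $z_1^2+z_2^2+z_3^2=1$, a level set $|z|^2=c>1$ is a copy of $\mathbb{RP}^3$. Its double cover is a \emph{Rossi sphere}. It has the standard contact structure and is not fillable \cite{Ro,BE}. The region $|z|^2\geq c$, together with the conic at infinity, is a disk bundle of Euler number $2$. Its double cover branched along the conic is a rational filling of the Rossi sphere, with $\psi=|z|^2-c$.
\end{example}

\head{The standard round handle}
On $(\C^*)^2$ put $s=(s_1,s_2)=(\log|z_1|,\log|z_2|)$ and $\theta_j=\arg z_j$. Let $\Gamma$ be a plane curve with curvature $\kappa>0$, and let $n=(n_1,n_2)$ be its unit normal pointing away from the convex side. Then $s^{-1}(\Gamma)$ is strongly pseudoconvex, and its complex tangencies are the kernel of
\begin{equation}\label{alpha}
\alpha_0=n_1\,d\theta_1+n_2\,d\theta_2,\qquad|\alpha_0\wedge d\alpha_0|=\kappa .
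\end{equation}
For $b,\rho>0$ and $\ell>b\rho^2$, the \emph{round handle} is
\[
\mathcal R(\ell,b,\rho)=\bigl\{(z_1,z_2)\in\C^*\times\C\;:\;\bigl|\log|z_1|\bigr|\leq\ell-b|z_2|^2,\ |z_2|\leq\rho\bigr\}.
\]
It is diffeomorphic to the product of an annulus and a disk. Its attaching region is the face $|z_2|=\rho$. The other two faces are strongly pseudoconvex solid tori. Away from their cores, they lie over the graphs $s_1=\pm(\ell-be^{2s_2})$. This handle is a holomorphic counterpart of the symplectic cobordisms used by Gay \cite{Ga} and Wendl \cite{We} to study Giroux torsion.

\section{Round handle attaching}\label{handle}

Let $C=\C/\Lambda$ be a smooth elliptic curve in a complex surface, with affine coordinate $t$. Let $D\subset C$ be a coordinate disk centered at $t=0$. Let $E$ be the complement of a smaller closed concentric disk, and let $A=D\cap E$. We write $\oint$ for integration along the core of the annulus $A$. By Serre duality, a holomorphic function $h$ on $A$ is the difference of holomorphic functions on $D$ and on $E$ if and only if $\oint h\,dt=0$.

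\begin{definition}\label{type}
The curve $C$ has \emph{type} $m\geq 1$ if there are holomorphic coordinates $(t_0,w)$ near $D$ and $(t_1,y)$ near $E$, with $t_0=t_1=t$ and $w=y=0$ on $C$, such that near $A$
\[
y=w+a(t_0)\,w^{m+1}+O(w^{m+2}),\qquad\oint a\,dt\neq0 .
\]
\end{definition}

In other words, the normal bundle is trivial and the Ueda type \cite{Ue} is $m$. This section is devoted to the following result.

\begin{theorem}\label{round}
Suppose that a concave filling $W$ of a CR $3$-manifold $M$ contains in its interior an elliptic curve $C$ of type $m\geq2$. Then $M$ is complex cobordant to an overtwisted contact manifold.
\end{theorem}

We first construct approximate logarithmic coordinates near $C$. This is a finite order version of the formal normal form of Loray, Thom and Touzet \cite{LTT}. The resulting picture, with sectors modeled on $(\C^*)^2$, appears in \cite{LTV}. We give a direct proof of what we need. Let $J$ be the complex structure of $W$.

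\begin{proposition}\label{flat}
There are a smooth tubular neighborhood $U\cong C\times\{|v|<\delta\}$ of $C$ and a multivalued smooth local diffeomorphism $\zeta=(\zeta_1,\zeta_2)\colon U-C\to\C^2$ with the following properties.
\begin{enumerate}
\item Continuation along loops in $C$ adds to $\zeta$ the elements of $2\pi i\Z^2$, and this gives an isomorphism $\pi_1(C)\to2\pi i\Z^2$. Continuation around $C$ adds a constant vector.
\item There is a real linear isomorphism $B\colon\C\to\R^2$ such that $s=\operatorname{Re}\zeta$ satisfies
\[
s=B\bigl(v^{-m}(1+e)\bigr),\qquad|e|+|v|\,|d_ve|=O(|v|)
\]
on every bounded range of $\arg v$.
\item Let $J_0$ be the pull-back by $\zeta$ of the standard complex structure. Then $J-J_0$ and all its derivatives in the coordinates $\zeta$ are $O(|v|^{4m})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider pairs of finite sums
\[
F_0=P(w)+k\log w+\sum_{j\geq0}g_j(t_0)w^j,\qquad
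F_1=P(y)+k\log y+\sum_{j\geq0}f_j(t_1)y^j .
\]
Here $k\in\C$, $P(w)$ is a polynomial in $w^{-1}$, the $g_j$ are holomorphic on $D$, and the $f_j$ are holomorphic on $E$. We allow $f_0$ to have constant periods along $\Lambda$.

Suppose that $F_1-F_0=h\,w^j+O(w^{j+1})$ near $A$, with $j\geq1$. If $j\neq m$, adding $\mu w^{j-m}$ to $F_0$ and $\mu y^{j-m}$ to $F_1$ changes $h$ into $h+\mu(j-m)a$. If $j=m$, adding $\mu\log w$ and $\mu\log y$ changes it into $h+\mu a$. Since $\oint a\,dt\neq0$, we can choose $\mu$ so that $\oint h\,dt=0$. Then $h$ can be removed by changing $g_j$ and $f_j$. By induction, any pair with $F_1-F_0=O(w)$ can be improved to one with $F_1-F_0=O(w^{4m})$. The process does not change the periods along $\Lambda$, and the poles it introduces have order at most $m-1$.

We apply this to two pairs. The first is $(F_0,F_1)=(t_0,t_1)$. For the second, let $Z$ be the Weierstrass zeta function of $\Lambda$, with quasi-periods $q(\lambda)$, and put $c=(2\pi i)^{-1}\oint a\,dt\neq0$. Then $a=cZ+f-g$, with $f$ holomorphic on $E$ and $g$ holomorphic on $D$. As $y^{-m}-w^{-m}=-ma+O(w)$, the pair
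\[
G_0=w^{-m}+mg,\qquad G_1=y^{-m}+m(cZ+f)
\]
satisfies $G_1-G_0=O(w)$. We keep the same names for the improved pairs.

In the chart $(t_0,w)$ we have
\begin{align*}
dF_0&=(1+O(w))\,dt_0+O(w^{-m})\,dw,\\
dG_0&=O(1)\,dt_0-mw^{-m-1}(1+O(w))\,dw,
\end{align*}
with meromorphic coefficients. Hence $(F_0,G_0)$ are local holomorphic coordinates for small $w\neq0$. The dual vector fields are
\[
\partial_{F_0}=(1+O(w))\,\partial_{t_0}+O(w^{m+1})\,\partial_w,\qquad
\partial_{G_0}=O(w)\,\partial_{t_0}+O(w^{m+1})\,\partial_w .
\]
They extend holomorphically across $C$ and are tangent to it. The same holds in the other chart.

Let $\chi$ be a smooth function near $C$ which is $0$ near $C-E$ and $1$ near $C-D$. Put
\[
v=w+\chi(y-w),\qquad F=F_0+\chi(F_1-F_0),\qquad G=G_0+\chi(G_1-G_0).
\]
The function $v$ and a smooth retraction onto $C$ define the tubular neighborhood. By the form of the dual vector fields, the correction terms in $F$ and $G$, and all their derivatives in the coordinates $(F_0,G_0)$, are $O(|v|^{4m})$. So $(F,G)$ is a local diffeomorphism satisfying (3).

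The periods of $(F,G)$ along $\Lambda$ are $(\lambda,mc\,q(\lambda))$. By the Legendre relation, those of a basis of $\Lambda$ are linearly independent over $\C$. Hence a complex linear change of $(F,G)$ gives a map $\zeta$ satisfying (1).

Extend $q$ to a real linear map $\C\to\C$. Both $\operatorname{Re}\zeta$ and $G-mc\,q(F)$ are surjective real linear functions of $(F,G)$, and both have as kernel the real span of the periods. So they differ by an isomorphism $B$. The leading term of $G-mc\,q(F)$ is $v^{-m}$. The other terms are bounded, logarithmic, or have poles of order at most $m-1$ in $v$ or $\bar v$. Since $m\geq2$, this gives (2).
\end{proof}

Pass to the infinite cyclic cover of $U-C$ on which $\arg v$ is defined, and fix a large bounded range of $\arg v$. Let $\varphi\in\R$ be a continuous polar angle of $s$. By (2), $s$ restricts on each normal disk to a coordinate system. Its image in the universal cover of $\R^2-\{0\}$ contains the sector
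\[
\mathcal S=\{|s|>R_0,\ -2\pi<\varphi<2\pi(m+1)\}
\]
for some $R_0$. Thus the fibers of $s$ over $\mathcal S$ are tori projecting diffeomorphically onto $C$. On such a fiber, $(z_1,z_2)=(e^{\zeta_1},e^{\zeta_2})$ is a covering map onto a torus $\{s=\text{const}\}\subset(\C^*)^2$. By (1) it is a diffeomorphism.

We may therefore identify the part of the cover over $\mathcal S$ with $\mathcal S\times T^2$, where $J_0$ is the complex structure of $(\C^*)^2$. There
\begin{equation}\label{error}
\nabla^k(J-J_0)=O(|s|^{-4})\qquad\text{for every }k\geq0 .
\end{equation}
A generator of the deck group translates $s$ by a constant vector $\tau$, and increases $\varphi$ by $2\pi m+o(1)$.

\begin{proof}[Proof of Theorem \ref{round}]
We choose a large constant $R$, and then a constant $d$ much larger than $R$.

\smallskip\noindent\emph{The curve.}
Let $\chi$ be a smooth function which is $0$ on $(-\infty,3\pi/2]$ and $1$ on $[2\pi,\infty)$. Consider the arc in $\mathcal S$ given by
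\[
\gamma(u)=R(\cos u,\sin u)+\chi(u)\tau,\qquad-\pi\leq u\leq(2m-1)\pi .
\]
The deck transformation matches its two ends smoothly. For large $R$ its curvature lies between $1/(2R)$ and $2/R$.

Next choose a smooth function $f$ on $(-\infty,2)$ such that
\[
f(\sigma)=\sqrt{R^2-\sigma^2}\ \text{ for }\sigma\geq1,\qquad
f(\sigma)=\ell-be^{2\sigma}\ \text{ for }\sigma\leq-d-1,
\]
with $\ell,b>0$, and such that
\[
f<2R,\qquad-1\leq f''<0,\qquad f''(\sigma)\leq-(R+|\sigma|)^{-3}\ \text{ for }-d\leq\sigma\leq1 .
\]
To obtain $f$, we prescribe $-f''$. We take it equal to $(R+|\sigma|)^{-3}$ on $[-d,0]$, and let it decay to a multiple of $e^{2\sigma}$ on the left of $-d$. Then we adjust it on $[0,1]$ so that its integral over $(-\infty,1]$ is $-f'(1)$. This is possible because $-f'(1)>1/R$, whereas the integral over $(-\infty,0]$ is $O(R^{-2})$. Note that $f'<0$ everywhere.

The closed curve $\gamma$ contains an arc of the circle $|s|=R$ consisting of the half circle $-\pi\leq u\leq0$, prolonged at both ends up to the height $s_2=1$. Replace this arc by the two graphs
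\[
s_1=\pm f(s_2),\qquad-d-2\leq s_2\leq1 .
\]
The result is a smooth locally convex arc $\Gamma$. Its two ends are joined by a horizontal segment $I$ at the height $s_2=-d-2$. Its curvature satisfies
\begin{equation}\label{curv}
c_0|s|^{-3}\leq\kappa\leq1,
\end{equation}
with $c_0>0$ independent of $R$ and $d$, except on the two end portions where $s_2<-d$. On these portions we only know that $\kappa>0$.

\smallskip\noindent\emph{Straightening the complex structure.}
Let $\mathcal T_r$ be the part of $\mathcal S\times T^2$ over the disk of radius $r$ centered at $s_*=(0,-d)$, on the sheet containing $I$. A translation identifies $(\mathcal T_{5R},J_0)$ with a domain independent of $d$. On it $J-J_0=O(d^{-4})$ in every $C^k$ norm. For large $d$, the function $|s-s_*|^2$ is strictly plurisubharmonic for $J$ on the closure. So H\"ormander's $L^2$ estimate \cite{Ho} holds for $J$, with a constant independent of $d$.

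The forms $\bar\partial_J\zeta_j$ are single-valued, $\bar\partial_J$-closed, and of size $O(d^{-4})$. Solve $\bar\partial_Jh_j=\bar\partial_J\zeta_j$. By interior elliptic estimates, $h_j=O(d^{-4})$ in every $C^k$ norm on $\mathcal T_{4R}$. Cut off $h_j$ between $\mathcal T_{3R}$ and $\mathcal T_{4R}$, and change $J$ by the diffeomorphism $\zeta\mapsto\zeta-h$. We may thus assume that
\[
J=J_0\quad\text{over the rectangle }\{|s_1|<2R,\ |s_2+d|<3\}.
\]
Estimate \eqref{error} is unchanged outside $\mathcal T_{4R}$. Inside, it holds with a constant depending on $R$ but not on $d$.

\smallskip\noindent\emph{Attaching the handle.}
The hypersurface over $\Gamma\cup I$ meets each normal disk of $C$ in a simple closed curve around the center. So it bounds a neighborhood of $C$, which lies on the side of large $|s|$. Remove the interior of this neighborhood from $W$. Along the face over $I$, attach the round handle $\mathcal R(\ell,b,e^{-d-2})$ by means of the coordinates $(z_1,z_2)$. This is a holomorphic gluing, because $J=J_0$ near that face.

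We obtain a compact connected complex surface $W'$. Its boundary consists of $M$ and of a smooth closed connected hypersurface $N$. The latter is the union of $\Gamma\times T^2$ and of the two solid tori of the handle.

\smallskip\noindent\emph{The contact structure.}
On the handle and over the rectangle, $J=J_0$ and $N$ is strongly pseudoconvex. On the rest of $N$, let $\varrho$ be the signed distance from $\Gamma$ in the $s$-plane, and put $\alpha_1=-d\varrho\circ J|_{TN}$. The corresponding form for $J_0$ is the form $\alpha_0$ of \eqref{alpha}. As $\kappa\leq1$, estimate \eqref{error} gives $\alpha_1-\alpha_0=O(|s|^{-4})$ in the $C^1$ norm.

Compare this with \eqref{alpha} and \eqref{curv}. If $R$ is large, then all convex combinations of $\alpha_0$ and $\alpha_1$ are positive contact forms outside $\mathcal T_{4R}$. If $d$ is then large, the same is true inside $\mathcal T_{4R}$. Therefore $N$ is strongly pseudoconvex for $J$. By Gray's theorem, its contact structure is isotopic to the one defined by $J_0$.

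It remains to see that the latter is overtwisted. Follow $\Gamma$ from its right-hand end, up the graph $s_1=f(s_2)$ and along the circle, as far as the point $\gamma(\pi)$. This point belongs to $\Gamma$ because $m\geq2$. Along the way $n_2>0$, and $n_2=0$ at $\gamma(\pi)$. The set $\{\theta_1=0\}$ over this sub-arc, together with its continuation in the solid torus, is an embedded disk. Over the sub-arc, $\alpha_0$ restricts on the disk to $n_2\,d\theta_2$. So the disk is tangent to the contact planes along its whole boundary, and it is an overtwisted disk.
\end{proof}

\begin{remark}
The round handle cannot be replaced by handles attached along Legendrian knots. Before it is attached, the hypersurface over $\gamma$ is a $3$-torus with a tight contact structure, and Legendrian surgery preserves tightness \cite{Wa}.
\end{remark}

\section{Complex cobordisms and fillability}\label{proofs}

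We now produce the elliptic curve required by Theorem \ref{round}.

\begin{proposition}\label{elliptic}
If a CR $3$-manifold $M$ has a concave filling containing a non-standard cross, then it has a concave filling containing an elliptic curve of type $m\geq2$. Consequently, $M$ is complex cobordant to every contact $3$-manifold.
\end{proposition}

\begin{proof}
Let $Y$ be the filling. By Lemma \ref{cross}, after exchanging $H$ and $V$ if necessary, some coefficient in \eqref{hol} is not constant. Let $a_{m+1}$ be the first one, so that $m\geq2$. Replacing $w$ by $w+\sum_{j=3}^{m+1}a_j(0)w^j$, we get
\begin{equation}\label{defect}
y=w+a(x)\,w^{m+1}+O(w^{m+2}),\qquad a(x)=\sum_{k\geq1}\beta_kx^k\not\equiv0 .
\end{equation}
We may choose $x$ so that its restriction to $H$ extends to a global coordinate of $H\cong\CP^1$. After rescaling, the product neighborhood of $V$ is $\{|x|<3\}\times\CP^1$. Put $p=1/x$ on $H$, and let $D=\{|p|<2\}\subset H$. Using the product neighborhood of $H$, extend $p$ to a holomorphic function near $D$.

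Fix an elliptic curve $\C/\Lambda$, and embed the closure of $D$ in it by
\[
\iota(p)=\epsilon(p+\delta p^k),
\]
with $\epsilon\neq0$ small. If $\beta_1\neq0$, take $\delta=0$. Otherwise take $k\geq2$ with $\beta_k\neq0$, and $\delta\neq0$ small. In both cases
\begin{equation}\label{residue}
\oint_{|p|=1}a(1/p)\,d\iota(p)=2\pi i\,\epsilon\,(\beta_1+k\delta\beta_k)\neq0 .
\end{equation}

Let $E$ be the complement of $\iota(\{|p|\leq1/2\})$ in $\C/\Lambda$. Remove $\{|x|\leq1/2\}\times\CP^1$ from $Y$ and glue in $E\times\CP^1$, identifying $(x,y)$ with $(\iota(1/x),y)$ for $1/2<|x|<2$. The result $W$ is again a concave filling of $M$.

The disk $D$ and $E\times\{0\}$ join to form a smooth curve $C\cong\C/\Lambda$ in $W$. Near $D$ we have the coordinates $(\iota(p),w)$, and near $E\times\{0\}$ the product coordinates $(t_1,y)$. By \eqref{defect} and \eqref{residue}, $C$ has type $m$. The last assertion follows from Theorem \ref{round} and Proposition \ref{all}.
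\end{proof}

\begin{lemma}\label{near}
Let $\Omega\subset\C^2$ be a bounded domain with smooth strongly pseudoconvex boundary and polynomially convex closure. Every CR structure sufficiently close to that of $\partial\Omega$ has a rational filling.
\end{lemma}

\begin{proof}
Let $X=\CP^2-\Omega$, with its complex structure $J_0$, and let $L$ be the line at infinity. Polynomial convexity provides a strictly plurisubharmonic function $\psi\geq0$ on $\C^2-\Omega$ having $\partial\Omega$ as its regular zero set. By taking a regularized maximum, we may assume that $\psi=c_1|z|^2-c_2$ near infinity.

By Theorem \ref{Ki}, the given CR structure is induced by a complex structure $J$ on $X$ which is close to $J_0$ in a high $C^k$ norm. Since $H^1(L,\mathcal O(1))=0$, there is a $J$-holomorphic sphere close to $L$ \cite{Ko}. After a small diffeomorphism supported near $L$, we may assume that it is $L$ itself. Let $\epsilon$ be the $C^2$ norm of $J-J_0$.

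Near $L$ use coordinates such as $(u,w)=(z_2/z_1,1/z_1)$. The tensor $J-J_0$ preserves $TL$. So its coefficients in the frame given by $\partial_u$, $w\partial_w$ and their conjugates are $O(\epsilon)$, and so are their derivatives along this frame. In affine coordinates, this says that $J-J_0=O(\epsilon)$ and that its first derivatives are $O(\epsilon/(1+|z|))$. Hence $\psi$ is strictly plurisubharmonic for $J$ if $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2), and (2) implies (1) by Remark \ref{easy}.

Assume (1), and let $(X,L,\psi)$ be a rational filling. Suppose that $L$ is standard. For a large regular value $c$, the level set $\{\psi=c\}$ lies in a standard neighborhood of $L$. So it is a compact hypersurface of $\C^2$, and is fillable. Applying Theorem \ref{EpH} to the component of $\{\psi\leq c\}$ that contains $M$, we find that $M$ is fillable, a contradiction.

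Thus $L$ is not standard. Turning it into a cross does not affect the boundary, and Proposition \ref{elliptic} gives (3). The final assertions are Example \ref{Rossi} and Lemma \ref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
By the preceding proof, a Rossi sphere has a concave filling containing a non-standard cross. By Theorem \ref{KZ}, the given contact manifold is the boundary of a concave filling $W$ containing a neighborhood of this cross. By Lemma \ref{cross}, up to exchanging the two rulings, there are four horizontal fibers cutting two vertical fibers in quadruples with different cross-ratios.

Theorem \ref{Ki} applies to $W$. So every CR structure close to that of $\partial W$ is induced by a complex structure close to the given one. For this structure the two families of fibers persist, over slightly smaller disks, and stay close to the original ones \cite{Ko}. The two cross-ratios remain different. They depend holomorphically on the six fibers. By the identity principle, they also differ for suitable fibers arbitrarily close to the deformed cross. So this cross is not standard, and Proposition \ref{elliptic} applies.
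\end{proof}

For Theorem \ref{rigid} we adapt the argument by which Takeuchi \cite{Ta} proved that the Paneitz operator of a fillable CR manifold is nonnegative. Let $\theta$ be a positive contact form on $N$. For a real function $u$ on $N$, let $\beta_u$ be the unique $1$-form that equals $-du\circ J$ on the contact planes and satisfies $\theta\wedge d\beta_u=0$. Up to a positive constant, the quadratic form of the Paneitz operator is
\[
\mathcal P(u)=-\int_N\beta_u\wedge d\beta_u ,
\]
see \cite{Ta}. On a Rossi sphere it takes negative values \cite{CCY}. If $\beta=\beta_u+h\theta$ for some function $h$, then integration by parts gives
\begin{equation}\label{pan}
\int_N\beta\wedge d\beta=-\mathcal P(u)+\int_Nh^2\,\theta\wedge d\theta\geq-\mathcal P(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $u$ with $\mathcal P(u)<0$ and $|u|\leq1$, and let $\epsilon>0$. Let $M$ be a CR structure on $S^3$ close to the round one, and suppose that there is a complex cobordism from $M$ to $N$.

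Take for $T$ the generator of the Hopf flow. By Borel's lemma, if $M$ is close enough to the round sphere, the unit ball $B^4$ has an almost complex structure which is $\epsilon$-close to the standard one in $C^2$, and whose Taylor series along $S^3$ is the one given by Lemma \ref{collar} for $M$. Glue this ball to the cobordism. We get a compact connected almost complex manifold $(W,J)$ with $\partial W=N$. Its Nijenhuis tensor $\mathcal N$ vanishes outside $B^4$. On $B^4$ it satisfies $|\mathcal N|\leq c\,\epsilon\operatorname{dist}(\cdot,S^3)$. Here and below, $c$ denotes universal constants.

Choose a Hermitian metric on $W$, with fundamental form $\omega$, which on $B^4$ is the $J$-average of the Euclidean metric. Put $d^c\phi=-d\phi\circ J$, and solve the elliptic Dirichlet problem
\[
\omega\wedge dd^c\phi=0,\qquad\phi|_N=u .
\]
The maximum principle gives $|\phi|\leq1$. Interior estimates then give $|d\phi|\leq c/\operatorname{dist}(\cdot,S^3)$ on $B^4$.

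The $(1,1)$-part of $dd^c\phi$ is primitive, so its square is a non-positive multiple of the volume form. The remaining part of $dd^c\phi$ is a contraction of $\mathcal N$ with $d\phi$. By \eqref{pan} and Stokes' theorem,
\[
0<-\mathcal P(u)\leq\int_Nd^c\phi\wedge dd^c\phi=\int_W(dd^c\phi)^2\leq c\int_{B^4}|\mathcal N|^2|d\phi|^2\leq c\,\epsilon^2 .
\]
The last constant does not depend on the cobordism. This is a contradiction for small $\epsilon$.
\end{proof}

\begin{remark}
The last inequality applies in particular to the cobordisms of Theorem \ref{main}. As a non-fillable $M$ approaches the round sphere, the convex end can still be given any contact structure, tight or overtwisted. Its CR structure, however, satisfies $\mathcal P(u)\geq-\delta\max|u|^2$ for all $u$, with $\delta\to0$.
\end{remark}

\end{document}
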